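\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\hh}{\mathfrak{h}}

\begin{document}

\title{Permutation groups transitive on sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em $k$-section} of a countably infinite set is a partition of it into $k$ infinite parts. For every integer $k\geq 2$ we construct a permutation group which is transitive on ordered $k$-sections but has $2^{\aleph_0}$ orbits on unordered $(k+1)$-sections. This answers a question of P.~M.~Neumann, Problem 9.41(b) of the Kourovka Notebook. We also show that a group which is transitive on the subsets of one infinite size need not be transitive on the subsets of a smaller infinite size. Both results are theorems of ZFC.
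\end{abstract}

\maketitle

\section{Introduction}

A permutation group is {\em $k$-homogeneous} if it is transitive on the $k$-element subsets of its domain. For finite $k$ the relations between these conditions are classical. Livingstone and Wagner \cite{lw} showed that a $k$-homogeneous group of finite degree at least $2k$ is $(k-1)$-homogeneous, and the same implication holds in infinite degree; see \cite{bh,cameron}. The corresponding condition for the automorphism group of a relational structure is set-homogeneity, which was studied for digraphs by Gray, Macpherson, Praeger and Royle \cite{gmpr}.

Much less is known when the objects being permuted are infinite. In the 1980s P.~M.~Neumann posed a series of problems on groups which are transitive on infinite subsets, partitions or orderings; see \cite[Problems 9.39--9.42]{kourovka} and \cite{neumann}. Progress on them has often needed additional axioms of set theory. For instance, Corson and Shelah \cite{cs} used Martin's Axiom for $\sigma$-centred posets to obtain a proper dense subgroup of the symmetric group of countable degree which is transitive on partitions into infinitely many infinite sets.

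Our main concern is with partitions into finitely many parts. Problem 9.41(b) of \cite{kourovka} asks whether a group can be transitive on $k$-sections without being transitive on $(k+1)$-sections. We know of no earlier answer for any $k$, even under additional axioms. We show that such groups exist for every $k$.

\bigskip\noindent
\textbf{Definitions:}\quad Let $\Omega$ be a countably infinite set and $k\geq 2$ an integer.
\begin{itemize}
\item[(a)] A {\em $k$-section} of $\Omega$ is a partition of $\Omega$ into $k$ infinite parts. An {\em ordered $k$-section} is a $k$-section with a numbering $(P_1,\ldots,P_k)$ of its parts.
\item[(b)] An orbit of a group is {\em regular} if its members have trivial stabilisers.
\item[(c)] If $\kappa<\lambda$ are infinite cardinals, a permutation group of degree $\lambda$ is {\em $\kappa$-homogeneous} if it is transitive on the subsets of cardinality $\kappa$.
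\end{itemize}

\begin{theorem}\label{main}
For each integer $k\geq 2$ there is a group $G\leq\Sym(\Omega)$ such that
\begin{enumerate}[(i)]
\item $G$ is transitive on ordered $k$-sections;
\item $G$ has $2^{\aleph_0}$ regular orbits on $(k+1)$-sections;
\item $G$ is a free group, and each non-identity element of $G$ has only finitely many fixed points.
\end{enumerate}
\end{theorem}

So the answer to Neumann's question is positive, whether or not the sections are taken to be ordered. Combined with a standard Ramsey argument, the theorem determines all the possible patterns of transitivity on sections.

\begin{corollary}\label{spectrum}
Let $K\subseteq\{2,3,\ldots\}$. There is a subgroup of $\Sym(\Omega)$ which is transitive on $k$-sections precisely for $k\in K$ if and only if $K$ is an initial segment of $\{2,3,\ldots\}$.
\end{corollary}

\begin{remark}
A natural way to obtain a group which is transitive on many infinite configurations is to admit all permutations made up of finitely many pieces of a prescribed kind, as in \cite[Section 2]{ss}. No such group can prove Theorem~\ref{main}. Indeed, if a group is transitive on ordered $2$-sections, and contains every permutation whose graph is covered by the graphs of finitely many of its elements, then it is transitive on ordered $k$-sections for all $k$.
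\end{remark}

The downward implication in Corollary~\ref{spectrum} has no analogue for infinite subsets. Neumann \cite{neumann} asked whether a $\kappa$-homogeneous group must be $\mu$-homogeneous for $\mu<\kappa$. Counterexamples were found by Nyikos and by Shelah and Thomas using Martin's Axiom (see \cite{st}), and by Hajnal \cite{hajnal} using $\square_{\omega_1}$. We know of no earlier counterexample in ZFC. Section~\ref{sec_hom} contains a short proof of the following.

\begin{theorem}\label{hom}
Let $\theta$ and $\lambda$ be infinite cardinals. There is a permutation group of degree $\lambda$ which, for each infinite $\kappa<\lambda$, is $\kappa$-homogeneous if and only if $\cf\kappa\leq\theta$. In particular, in each degree $\lambda>\aleph_\omega$ there is a group which is $\aleph_\omega$-homogeneous but not $\aleph_1$-homogeneous.
\end{theorem}

We need one piece of set theory. Write $A\subseteq^*B$ if $A\setminus B$ is finite. A family $\mathcal D$ of infinite subsets of a countably infinite set is {\em dense open} if every infinite set has a subset in $\mathcal D$, and $\mathcal D$ contains every infinite set $A$ such that $A\subseteq^*B$ for some $B\in\mathcal D$. The following properties of the distributivity number $\hh$ of Balcar, Pelant and Simon \cite{bps} can be found in \cite[Section 6]{blass}.

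\begin{fact}\label{h}
There is a regular uncountable cardinal $\hh$ such that
\begin{enumerate}[(i)]
\item the intersection of fewer than $\hh$ dense open families is dense open;
\item there are dense open families $\mathcal H_\gamma$, for $\gamma<\hh$, with empty intersection;
\item any fewer than $\hh$ functions $\omega\to\omega$ are eventually dominated by a single function.
\end{enumerate}
\end{fact}

\begin{notation}
In Sections 2 and 3 we fix $k\geq 2$ and families $\mathcal H_\gamma$ as in Fact~\ref{h}(ii), and put $\Omega:=\omega$ and $\cc:=2^{\aleph_0}$. We say that $A$ {\em meets} $B$ if $A\cap B$ is infinite, and that $L$ {\em splits} $A$ if both $A\cap L$ and $A\setminus L$ are infinite.

Partial injections of $\Omega$ act on the right. Thus $fg$ means $f$ followed by $g$, and $A^f$ is the image of $A\cap\dom f$. When partial injections are compared or counted, two of them are regarded as equal if their graphs have finite symmetric difference. The word `restriction' is understood in the same sense.
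\end{notation}

The group in Theorem~\ref{main} is built in $\cc$ steps, each of which adds a generator taking one given $k$-section to another. The generator and its inverse compress almost all of $\Omega$ into sets made up of $k$ tiny pieces, one piece in each part. Such a set misses some part of a suitable $(k+1)$-section, and Klein's ping-pong argument then shows that this part has a tiny image.

To make this work we choose a {\em rigid} configuration, so that knowing where it goes as a set determines the map; finite configurations with this property appear in \cite{gmpr}. Here the configuration is an infinite set $D$, and rigidity means that only the trivial word in the maps already chosen can carry an infinite part of $D$ back into $D$. The difficulty is to find such sets in ZFC, since fewer than $\cc$ arbitrary maps may leave none. In Section 2 we overcome this by keeping certain domains nested or disjoint, with all chains shorter than $\hh$. The use of $\hh$, and the counting argument in Lemma~\ref{rigid}, are modelled on the base matrix theorem of \cite{bps} and on tree constructions of almost disjoint families such as \cite{sane}. The group itself is constructed in Section 3.

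\section{Descents and rigid sets}

At each stage $\xi<\cc$ we shall choose pairwise disjoint infinite sets $D_{\xi,1},\ldots,D_{\xi,2k}$, with union $D_\xi$. Let $f_{\xi,a}:D_{\xi,a}\to\Omega$ be the increasing bijection. We call the maps $f_{\xi,a}$ the {\em basic maps of stage $\xi$}.

A {\em term below $\eta$} is a finite word in the basic maps of stages less than $\eta$ and their inverses. It defines a partial injection of $\Omega$, the empty term defining the identity. Cancelling a pair $ff^{-1}$ or $f^{-1}f$ can only extend this injection. An infinite set $A$ is {\em rigid below $\eta$} if $A^t$ does not meet $A$ for any non-empty reduced term $t$ below $\eta$.

We single out certain terms by recursion on the stage. A {\em descent below $\xi$} is a finite, possibly empty, product of moves of stages less than $\xi$. A {\em move of stage $\xi$} is a term
\[
v^{-1}f_{\xi,a},\qquad\mbox{where $v$ is a descent below $\xi$ and } D_{\xi,a}\subseteq^*\dom v.
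\]
Its domain is $D_{\xi,a}^{\,v}$. In particular, every basic map is a move. An infinite set is {\em unsplit below $\xi$} if it is not split by the domain of any descent below $\xi$. The {\em height at $\xi$} of an infinite set $B$ is the order type of the set of $\zeta<\xi$ for which $B\subseteq^*\dom m$ for some move $m$ of stage $\zeta$.

The sets $D_{\xi,a}$ will satisfy the following conditions.
\begin{enumerate}[({A}1)]
\item Each $D_{\xi,a}$ is unsplit below $\xi$.
\item $D_\xi$ is rigid below $\xi$.
\item If $m$ is a move of stage $\xi$, then $x^m<x$ for all but finitely many $x\in\dom m$.
\item If $m$ is a move of stage $\xi$, and $\dom m$ has height $\gamma<\hh$ at $\xi$, then $\dom m\in\mathcal H_\gamma$.
\end{enumerate}

\begin{quote}
\textit{For the rest of this section, $\eta\leq\cc$, and (A1)--(A4) hold for all $\xi<\eta$. Terms, moves, descents, and unsplit and rigid sets are taken below $\eta$ unless stated otherwise.}
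\end{quote}

\begin{lemma}\label{nested}
\
\begin{enumerate}[(i)]
\item Let $m,n$ be moves whose domains meet. If they have the same stage, then $m=n$. If $m$ has the smaller stage, then $n=mn'$ for some move $n'$.
\item If the domains of two descents $v,w$ meet, then $v=ws$ or $w=vs$ for some descent $s$. In particular, one of the two domains is almost contained in the other.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $n=v^{-1}f_{\xi,a}$. Suppose first that $m=w^{-1}f_{\xi,b}$ has the same stage. Then $vw^{-1}$ maps an infinite part of $D_{\xi,a}$ into $D_{\xi,b}$, so by (A2) it reduces to the empty term. Hence $a=b$, and $v,w$ agree wherever both are defined. So $m=n$.

If $m$ has smaller stage, then $vm$ is a descent below $\xi$ whose domain meets $D_{\xi,a}$. By (A1), this domain almost contains $D_{\xi,a}$. So $\dom n\subseteq^*\dom m$, the term $n':=(vm)^{-1}f_{\xi,a}$ is a move, and $mn'=mm^{-1}n=n$.

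(ii) We use induction on the total number of moves in $v$ and $w$. The assertion is clear if either is empty. Otherwise write $v=mv_1$ and $w=nw_1$, where we may suppose that the stage of $m$ is at most that of $n$. By (i), $w=mw_2$, where $w_2$ is $w_1$ or $n'w_1$. The domains of $v_1$ and $w_2$ meet, so the inductive hypothesis applies to this pair. Now multiply on the left by $m$.
\end{proof}

\begin{lemma}\label{terms}
\
\begin{enumerate}[(i)]
\item Every term with infinite domain is a restriction of $wv^{-1}$ for some descents $v,w$.
\item Let $f$ be a basic map of stage $\zeta<\eta$, and $t$ a term below $\zeta$. If $tf$ has infinite domain, then it is a restriction of a non-empty descent.
\item A non-empty reduced term has only finitely many fixed points. Hence two terms which agree on an infinite set have the same reduced form.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on the length. Let $t$ be a restriction of $wv^{-1}$, and $f$ a basic map. Then $tf^{-1}$ is a restriction of $w(fv)^{-1}$. If $tf$ has infinite domain, then $\dom v$ meets $\dom f$, so by Lemma~\ref{nested} either $f=vs$ or $v=fs$ for some descent $s$. In these two cases $tf$ is a restriction of $ws$ and of $ws^{-1}$ respectively.

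(ii) By (i), with $\zeta$ in place of $\eta$, the term $t$ is a restriction of $wv^{-1}$ for descents $v,w$ below $\zeta$. Now $\dom v$ meets $\dom f$, so by (A1) the term $v^{-1}f$ is a move. The required descent is $w(v^{-1}f)$.

(iii) Suppose that $t$ is a counterexample. We may assume that $t$ is cyclically reduced. The inverse and the cyclic shifts of $t$ are then also counterexamples. Let $\zeta$ be the greatest stage occurring in $t$.

Suppose that letters of stage $\zeta$ occur in $t$ with both signs. Then some cyclic shift of $t$ has a subword $f_{\zeta,a}^{-1}\,s\,f_{\zeta,b}$ with $s$ below $\zeta$. Here $s$ maps an infinite part of $D_{\zeta,a}$ into $D_{\zeta,b}$. By (A2), $s$ is empty and $a=b$, contradicting the fact that the word is reduced.

So, after inverting and shifting, we may suppose that $t$ is a product of words of the kind considered in (ii). By (A3), $x^t<x$ for all but finitely many $x\in\dom t$, again a contradiction.

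For the last assertion, if $t_1$ and $t_2$ agree on an infinite set, consider the reduced form of $t_1t_2^{-1}$.
\end{proof}

Call a set $B$ {\em narrow} if fewer than $\hh$ descents have a domain which meets $B$. Subsets and finite unions of narrow sets are narrow.

\begin{lemma}\label{narrow}
\
\begin{enumerate}[(i)]
\item Every infinite set $B$ has height less than $\hh$ at $\eta$, and there are fewer than $\hh$ descents $v$ with $B\subseteq^*\dom v$. In particular, unsplit sets are narrow.
\item If $B$ is narrow and $t$ is a term, then $B^t$ is narrow.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{nested}(i), at most one move of each stage has a domain which almost contains $B$, and these domains decrease under $\subseteq^*$ as the stage increases. Suppose that such moves occur at $\hh$ or more stages, and list the first $\hh$ of them in order as $m_\gamma$, for $\gamma<\hh$. The moves of earlier stage whose domains almost contain $\dom m_\gamma$ are exactly the $m_\beta$ with $\beta<\gamma$. So $\dom m_\gamma\in\mathcal H_\gamma$ by (A4). Hence $B\in\mathcal H_\gamma$ for all $\gamma<\hh$, contrary to the choice of these families.

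Thus a descent whose domain almost contains $B$ has fewer than $\hh$ possible first moves $m$. Applying the same fact to $B^m$, there are then fewer than $\hh$ possible second moves, and so on. The bound follows, since $\hh$ is regular and uncountable.

(ii) It suffices to treat $t=f^{\pm1}$, with $f$ a basic map. If the domain of a descent $w$ meets $B^f$, then that of $fw$ meets $B$. Also $fw$ determines $w$, since $f$ maps onto $\Omega$. So $B^f$ is narrow.

If the domain of $w$ meets $B^{f^{-1}}$, then it meets $\dom f$. By Lemma~\ref{nested}(ii), either $w=fs$ for a descent $s$ whose domain meets $B$, or $\dom f\subseteq^*\dom w$. Each alternative holds for fewer than $\hh$ descents $w$, the second by (i).
\end{proof}

We can now find the rigid sets needed to continue the construction.

\begin{lemma}\label{rigid}
Suppose that $\eta<\cc$, and let $Y_1,\ldots,Y_{2k}$ be infinite subsets of $\Omega$. Then there are pairwise disjoint infinite unsplit sets $X_a\subseteq Y_a$ whose union is rigid.
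\end{lemma}

\begin{proof}
Both properties pass to infinite subsets, so we may proceed by successive shrinking.

\medskip\noindent
\textit{Claim 1.} Every infinite set $Y$ has an infinite unsplit subset.

\begin{proof}[Proof of Claim 1]
Let $\mathcal L$ be the family of domains of descents. Then $|\mathcal L|\leq|\eta|+\aleph_0<\cc$. Suppose that every infinite subset of $Y$ is split by a member of $\mathcal L$. For finite binary sequences $\sigma$ define infinite sets $Z_\sigma$ as follows. Put $Z_\varnothing:=Y$, choose $L_\sigma\in\mathcal L$ splitting $Z_\sigma$, and put $Z_{\sigma0}:=Z_\sigma\cap L_\sigma$ and $Z_{\sigma1}:=Z_\sigma\setminus L_\sigma$. For each $r\in2^\omega$ choose an infinite $Z_r\subseteq Y$ which is almost contained in every $Z_{r|n}$, and choose $L_r\in\mathcal L$ splitting $Z_r$.

There are distinct $r,r'$ with $L_r=L_{r'}$; say $r$ extends $\sigma0$ and $r'$ extends $\sigma1$. Then $L_r$ meets both $L_\sigma$ and its complement, so $L_\sigma\subseteq^*L_r$ by Lemma~\ref{nested}(ii). But now $Z_r\subseteq^*L_r$, although $L_r$ splits $Z_r$.
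\end{proof}

\noindent
\textit{Claim 2.} Every infinite unsplit set $X$ has an infinite rigid subset.

\begin{proof}[Proof of Claim 2]
Let $v,w$ be descents whose domains almost contain $X$. Consider the infinite $X'\subseteq X$ such that either $v,w$ agree at all but finitely many points of $X'$, or $(X')^v$ does not meet $(X')^w$. These form a dense open family of subsets of $X$. Indeed, inside an infinite set on which $v$ and $w$ are defined and differ everywhere, we can choose points one at a time so as to keep the two images disjoint.

By Lemma~\ref{narrow}(i) and Fact~\ref{h}(i), a single $X'$ serves for all such pairs $v,w$. Suppose that a reduced term $t$ maps an infinite part of $X'$ into $X'$. Write $t$ as a restriction of $wv^{-1}$. The domains of $v$ and $w$ meet $X$, so almost contain it, and $(X')^v$ meets $(X')^w$. Hence $v$ and $w$ agree on almost all of $X'$. So $t$ has infinitely many fixed points, and is empty by Lemma~\ref{terms}(iii).
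\end{proof}

By the claims there are infinite sets $X_a\subseteq Y_a$, each unsplit and rigid. Consider in turn the pairs $a<b$. Suppose that some term $t$, possibly empty, is defined on an infinite set $Z\subseteq X_a$ and maps it into $X_b$. Partition $Z$ into infinite sets $Z_0,Z_1$, and replace $X_a$ by $Z_0$ and $X_b$ by $Z_1^{\,t}$. If a term $s$ mapped an infinite part of $Z_0$ into $Z_1^{\,t}$, then $st^{-1}$ would map an infinite part of $Z_0$ into $Z_1$, contrary to the rigidity of $Z$.

When all pairs have been treated, $X_a^{\,s}$ does not meet $X_b$ for any term $s$ and any $a\neq b$. So the union of the $X_a$ is rigid, and they become pairwise disjoint on deleting finitely many points.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Fix a dense open family $\mathcal D$, and call a subset of $\Omega$ {\em small} if it is almost contained in a union of $k$ members of $\mathcal D$. The theorem will follow from the next result by a suitable choice of $\mathcal D$.

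\begin{proposition}\label{compress}
There is a free group $G\leq\Sym(\Omega)$ which is transitive on ordered $k$-sections and has the following property. Each $h\in G\setminus\{1\}$ has only finitely many fixed points, and there are small sets $U,V$ with $(\Omega\setminus U)^h\subseteq^*V$.
\end{proposition}

List all pairs of ordered $k$-sections as $(P_{\xi,1},\ldots,P_{\xi,k})$, $(Q_{\xi,1},\ldots,Q_{\xi,k})$, for $\xi<\cc$. We shall choose the sets of Section 2 so that
\[
D_{\xi,i}\subseteq P_{\xi,i}\quad\mbox{and}\quad D_{\xi,k+i}\subseteq Q_{\xi,i}\qquad(1\leq i\leq k).
\]
Then $f_{\xi,k+i}^{-1}$ maps $P_{\xi,i}$ injectively into $Q_{\xi,i}$, and $f_{\xi,i}^{-1}$ maps $Q_{\xi,i}$ injectively into $P_{\xi,i}$. The Schr\"oder--Bernstein construction gives a bijection $P_{\xi,i}\to Q_{\xi,i}$ which agrees at each point with $f_{\xi,k+i}^{-1}$ or with $f_{\xi,i}$. Let $g_\xi\in\Sym(\Omega)$ be the union of these $k$ bijections, and let $G_\eta:=\langle g_\xi:\xi<\eta\rangle$. Put
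\[
D_\xi(-1):=D_{\xi,1}\cup\dots\cup D_{\xi,k},\qquad D_\xi(1):=D_{\xi,k+1}\cup\dots\cup D_{\xi,2k}.
\]
By the definition of $g_\xi$,
\begin{equation}\label{ping}
g_\xi^{\varepsilon}\mbox{ maps }\Omega\setminus D_\xi(-\varepsilon)\mbox{ into }D_\xi(\varepsilon)\qquad(\varepsilon=\pm1).
\end{equation}
We impose one further condition.
\begin{enumerate}
\item[(A5)] $D_\xi(\varepsilon)^h$ is small for all $h\in G_\xi$ and $\varepsilon=\pm1$.
\end{enumerate}
In the next three lemmas, $\eta\leq\cc$ and (A1)--(A5) hold for all $\xi<\eta$. For a term $t$, let $\pi(t)$ be the word in the $g_\xi$ obtained by substituting $g_\xi$ for $f_{\xi,i}$ and $g_\xi^{-1}$ for $f_{\xi,k+i}$, where $1\leq i\leq k$.

\begin{lemma}\label{words}
\
\begin{enumerate}[(i)]
\item A reduced word $h$ in the $g_\xi$, $\xi<\eta$, agrees at each point of $\Omega$ with one of the finitely many terms $t$ such that $\pi(t)$ is the word $h$. These terms are reduced.
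\item $G_\eta$ is freely generated by the $g_\xi$, $\xi<\eta$, and its non-identity elements have only finitely many fixed points.
\item Let $\xi<\eta$, and let $w=g_\xi^{\varepsilon_1}h_1g_\xi^{\varepsilon_2}\cdots h_{n-1}g_\xi^{\varepsilon_n}$ be reduced, where $n\geq1$, $\varepsilon_j=\pm1$, and $h_j\in G_\xi$ may be trivial. Then $(\Omega\setminus D_\xi(-\varepsilon_1))^w\subseteq^*D_\xi(\varepsilon_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), follow a point through the letters of $h$, and note that a cancellation in $t$ would give one in $\pi(t)$. Part (ii) follows from (i) and Lemma~\ref{terms}(iii).

For (iii), it suffices by \eqref{ping} to show that $D_\xi(\varepsilon_j)^{h_j}$ does not meet $D_\xi(-\varepsilon_{j+1})$. If $h_j\neq1$, this follows from (i) and (A2). If $h_j=1$, then $\varepsilon_{j+1}=\varepsilon_j$ and the two sets are disjoint.
\end{proof}

Condition (A5) at stage $\eta$ concerns every element of $G_\eta$, and there may be $\hh$ or more of these. The next two lemmas show that fewer than $\hh$ of them need attention.

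\begin{lemma}\label{pairs}
If $B$ is narrow, then there are fewer than $\hh$ pairs $(\zeta,h)$ such that $\zeta<\eta$, $h\in G_\zeta$ and $B^h$ meets $D_\zeta$.
\end{lemma}

\begin{proof}
Given such a pair, Lemma~\ref{words}(i) provides a reduced term $t$ below $\zeta$ with $\pi(t)=h$, and a basic map $f$ of stage $\zeta$, such that $\dom(tf)$ meets $B$. By Lemma~\ref{terms}(ii), $tf$ is a restriction of a descent $v$, and $\dom v$ meets $B$. By Lemma~\ref{terms}(iii), $tf$ is the reduced form of any term defining $v$. So $v$ determines $t$ and $f$, and hence $h$ and $\zeta$. As $B$ is narrow, there are fewer than $\hh$ possibilities for $v$.
\end{proof}

\begin{lemma}\label{few}
If $X$ is narrow, then $X^h$ is small for all but fewer than $\hh$ elements $h\in G_\eta$.
\end{lemma}

\begin{proof}
Let $E$ be the least subset of $G_\eta$ which contains $1$ and has the following closure property:
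\begin{center}
if $e\in E$, $\zeta<\eta$, $h\in G_\zeta$ and $X^{eh}$ meets $D_\zeta$, then $ehg_\zeta^{\pm1}\in E$.
\end{center}
Each set $X^e$ is narrow, by Lemmas~\ref{words}(i) and \ref{narrow}(ii). So by Lemma~\ref{pairs} each $e$ gives rise to fewer than $\hh$ elements in one step. Since $\hh$ is regular and uncountable, $|E|<\hh$.

Let $h\in G_\eta\setminus E$. Cut the reduced word for $h$ after each letter whose stage is at least as great as that of every letter to its right. This gives
\[
h=(h_1g_{\zeta_1}^{\varepsilon_1})\cdots(h_rg_{\zeta_r}^{\varepsilon_r}),\qquad\zeta_1\geq\dots\geq\zeta_r,\quad h_j\in G_{\zeta_j},\quad\varepsilon_j=\pm1.
\]
Let $j$ be least such that the product of the first $j$ brackets is not in $E$. Let $e\in E$ be the product of the first $j-1$ brackets, and put $\zeta:=\zeta_j$. By the closure property, $X^{eh_j}$ does not meet $D_\zeta$.

Let $l$ be greatest with $\zeta_l=\zeta$, and let $h'\in G_\zeta$ be the product of the brackets after the $l$th. Lemma~\ref{words}(iii) gives $X^h\subseteq^*D_\zeta(\varepsilon_l)^{h'}$. The latter set is small, by (A5) at stage $\zeta$.
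\end{proof}

\begin{proof}[Proof of Proposition~\ref{compress}]
Suppose that $\eta<\cc$ and that the construction has been carried out below $\eta$. Apply Lemma~\ref{rigid} to $P_{\eta,1},\ldots,P_{\eta,k},Q_{\eta,1},\ldots,Q_{\eta,k}$, obtaining $X_1,\ldots,X_{2k}$ with union $X$. Any choice of infinite sets $D_{\eta,a}\subseteq X_a$ will satisfy (A1) and (A2).

Let $W_a$ be the set of descents below $\eta$ whose domains almost contain $X_a$. It is unchanged if $X_a$ is replaced by an infinite subset, and $|W_a|<\hh$ by Lemma~\ref{narrow}(i). For $v\in W_a$ the set $X_a^{\,v}$ is unsplit, so all its infinite subsets have the same height $\gamma(a,v)<\hh$ at $\eta$. Also $X$ is narrow, so by Lemma~\ref{few} the set $F$ of those $h\in G_\eta$ for which $X^h$ is not small has size less than $\hh$.

By Fact~\ref{h}(i), applied inside $X_a$, there is an infinite $X_a'\subseteq X_a$ such that
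\[
(X_a')^v\in\mathcal H_{\gamma(a,v)}\ \mbox{ for all }v\in W_a,\qquad (X_a')^h\in\mathcal D\ \mbox{ for all }h\in F.
\]
Any choice of infinite sets $D_{\eta,a}\subseteq X_a'$ will therefore satisfy (A4). It will also satisfy (A5): the set $D_\eta(\varepsilon)^h$ is a union of $k$ members of $\mathcal D$ if $h\in F$, and lies in the small set $X^h$ otherwise.

It remains to arrange (A3). For $v\in W_a$ and $n<\omega$, let $\phi_v(n)$ be an upper bound for the finite set $\{x\in\dom v:x^v\leq n\}$. By Fact~\ref{h}(iii), some function $\phi$ eventually dominates all these $\phi_v$. Choose $D_{\eta,a}=\{d_0<d_1<\cdots\}\subseteq X_a'$ with $d_n>\phi(n)$ for all $n$. For all large $n$ we have $d_n^{\,v}>n$, and the move $v^{-1}f_{\eta,a}$ takes $d_n^{\,v}$ to $n$. So (A3) holds, and the recursion continues.

Put $G:=G_\cc$. It is transitive on ordered $k$-sections by the choice of the $g_\xi$. Freeness and the assertion on fixed points are given by Lemma~\ref{words}(ii). Let $h\in G\setminus\{1\}$, and let $\xi$ be the greatest stage in its reduced word. Write $h=h_0wh_n$, with $h_0,h_n\in G_\xi$ and $w$ as in Lemma~\ref{words}(iii). The sets
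\[
U:=D_\xi(-\varepsilon_1)^{h_0^{-1}},\qquad V:=D_\xi(\varepsilon_n)^{h_n}
\]
are small by (A5), and $(\Omega\setminus U)^h\subseteq^*V$.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}
Take a $k$-section $\{\Omega_1,\ldots,\Omega_k\}$, and infinite subsets $M_\alpha$ of $\Omega_k$, for $\alpha<\cc$, with pairwise finite intersections. Consider the $(k+1)$-sections
\[
T_\alpha:=\{\Omega_1,\ldots,\Omega_{k-1},\,M_\alpha,\,\Omega_k\setminus M_\alpha\}\qquad(\alpha<\cc),
\]
which are pairwise distinct. Extend $\{\Omega_1,\ldots,\Omega_{k-1}\}\cup\{M_\alpha:\alpha<\cc\}$ to a maximal family $\mathcal M$ of infinite sets with pairwise finite intersections. Let $\mathcal D$ consist of the infinite sets $A$ such that, for some $M\in\mathcal M$, we have $A\subseteq^*M$ and $A\cap M$ has density zero with respect to the increasing enumeration of $M$. By the maximality of $\mathcal M$, the family $\mathcal D$ is dense open. We note two of its properties.
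\begin{itemize}
\item[(a)] A small set meets at most $k$ parts of $T_\alpha$. Indeed, each member of $\mathcal M$, and hence each member of $\mathcal D$, is almost contained in a single part.
\item[(b)] No part of any $T_\beta$ is small. Indeed, each part almost contains some $M\in\mathcal M$, and the intersection of a small set with $M$ has density zero in $M$.
\end{itemize}

Let $G$ be given by Proposition~\ref{compress}, so that (i) and (iii) hold. Let $h\in G\setminus\{1\}$, with $U,V$ as in the proposition. By (a), some part $S$ of $T_\alpha$ does not meet $U$. Then $S^h\subseteq^*V$, so by (b) the set $S^h$ is not a part of any $T_\beta$. Thus $T_\alpha^{\,h}\neq T_\beta$ for all $\alpha,\beta<\cc$. So the $T_\alpha$ have trivial stabilisers and lie in distinct orbits. Since there are only $\cc$ sections, this proves (ii). \qed

\subsection*{Proof of Corollary~\ref{spectrum}}
The empty set is realised by the trivial group, the set $\{2,3,\ldots\}$ by $\Sym(\Omega)$, and $\{2,\ldots,k\}$ by the group of Theorem~\ref{main}, provided that transitivity on $(k+1)$-sections always implies transitivity on $k$-sections. This implication also gives the converse, so it suffices to prove it.

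We use the following case of the Graham--Rothschild theorem \cite{gr}. For each $k$ there is $N$ such that, whenever the partitions of an $N$-set into $k$ non-empty parts are coloured with two colours, some partition into $k+1$ parts has all its $k$-part coarsenings of the same colour.

Let $H$ be transitive on $(k+1)$-sections, and let $\mathcal O$ be an $H$-orbit on $k$-sections. Colour each $k$-section according to whether it lies in $\mathcal O$. Applying the theorem to the coarsenings of an $N$-section, we find a $(k+1)$-section all of whose $k$-part coarsenings have one colour. By transitivity, every $(k+1)$-section has this property, with the same colour. Every $k$-section is a coarsening of a $(k+1)$-section, so all $k$-sections lie in $\mathcal O$. \qed

\section{Homogeneity on uncountable sets}\label{sec_hom}

This section is independent of the previous two. Groups of permutations made up of finitely many increasing pieces, relative to suitably coherent orderings, appear in \cite[Section 2]{ss}. We use only the usual ordering of the ordinals, but allow infinitely many pieces.

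Call an injection between sets of ordinals {\em $\theta$-increasing} if its domain is a union of at most $\theta$ sets on each of which it is increasing. Since $\theta$ is infinite, such maps are closed under restriction, inversion and composition. Let $H$ be the group of all $\theta$-increasing permutations of $\lambda$.

\begin{lemma}\label{pieces}
If $\kappa$ is infinite and $\cf\kappa\leq\theta$, then there is a $\theta$-increasing bijection between any two sets $X,Y$ of ordinals of cardinality $\kappa$.
\end{lemma}

\begin{proof}
Partition $X$ into sets $X_i$ of cardinality less than $\kappa$, and $Y$ into sets $Y_i$ of cardinality $\kappa$, where $i<\cf\kappa$. The order type of $X_i$ is less than $\kappa$, so there is an increasing map $X_i\to Y_i$. The union of these maps is a $\theta$-increasing injection $X\to Y$. By symmetry there is also one from $Y$ to $X$. The Schr\"oder--Bernstein bijection is the union of a restriction of the first and a restriction of the inverse of the second, so it is $\theta$-increasing.
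\end{proof}

\subsection*{Proof of Theorem~\ref{hom}}
Let $\kappa<\lambda$ be infinite.

\medskip\noindent
\textbf{Case 1:} \textit{$\cf\kappa\leq\theta$.} Let $X,Y\subseteq\lambda$ have cardinality $\kappa$. Choose $Z\subseteq\lambda$ containing $X\cup Y$ such that $|Z\setminus X|=|Z\setminus Y|=\kappa$. Lemma~\ref{pieces} gives $\theta$-increasing bijections $X\to Y$ and $Z\setminus X\to Z\setminus Y$. Together with the identity on $\lambda\setminus Z$, they form an element of $H$ taking $X$ to $Y$.

\medskip\noindent
\textbf{Case 2:} \textit{$\cf\kappa>\theta$.} The ordinal product $\kappa\cdot\theta^+$ is a subset of $\lambda$ of cardinality $\kappa$, and consists of $\theta^+$ consecutive intervals of order type $\kappa$. Suppose that some $h\in H$ maps it onto $\kappa$. Cover it by at most $\theta$ sets on which $h$ is increasing. Since $\cf\kappa>\theta$, each interval has $\kappa$ points in one of these sets, and the same set must serve for two different intervals. That set has order type at least $\kappa\cdot2$, so it has no increasing map into $\kappa$. This contradiction shows that $H$ is not $\kappa$-homogeneous.

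\medskip
For the last assertion of the theorem, take $\theta=\aleph_0$. \qed

\section{Concluding remarks}

The argument which separates the sections $T_\alpha$ is unaffected by finite changes to their parts. Hence the product of the group $G$ in Theorem~\ref{main} with the finitary symmetric group still has $2^{\aleph_0}$ orbits on $(k+1)$-sections. So the groups answering Neumann's question may also be taken to contain all finitary permutations. We do not know whether the number of orbits can be small.

\begin{problem}
Can a group which is transitive on ordered $k$-sections have exactly two orbits on $(k+1)$-sections?
\end{problem}

In Theorem~\ref{hom}, every failure of the implication from $\kappa$-homogeneity to $\mu$-homogeneity has $\kappa$ singular and $\mu$ of uncountable cofinality. In particular, the groups of Section~\ref{sec_hom} are $\aleph_0$-homogeneous in every uncountable degree. So they do not decide the smallest case, for which we know only the consistency results mentioned in the introduction.

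\begin{problem}
Is it provable in ZFC that some permutation group of degree $\aleph_2$ is $\aleph_1$-homogeneous but not $\aleph_0$-homogeneous?
\end{problem}

\end{document}
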